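# A short proof of the second microlocal Fredholm theorem for the three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma proved that the three-body Helmholtz operator is Fredholm on a scale of second microlocalized Sobolev spaces with variable orders. We give a short proof of this theorem, on the same scale of spaces. A single explicit escape function, combined with Hardy's inequality, gives a global estimate for the free operator. The pair potentials are then absorbed by a duality argument which needs only two-body uniqueness at fixed energy. No radial point estimate, indicial operator calculus or uniform low energy resolvent bound is used.

## 1. Introduction

### 1.1. The three-body problem

Let $X_\alpha$, $\alpha\in\mathcal A$, be finitely many subspaces of $\mathbb R^n$, any two of which meet only at $0$. Put $n_\alpha=\dim X_\alpha$ and $n^\alpha=n-n_\alpha$, and write $z=(z_\alpha,z^\alpha)\in X_\alpha\oplus X_\alpha^\perp$. We study
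$$P=\Delta+\sum_\alpha V^\alpha(z^\alpha)-\lambda^2,\qquad \lambda>0 .$$
Here $\Delta\ge0$, the potentials are real, and $|\partial^\gamma V^\alpha|\le C_\gamma\langle z^\alpha\rangle^{-2-\delta_0-|\gamma|}$ for some $\delta_0>0$.

We assume that no subsystem $\Delta_{z^\alpha}+V^\alpha$ has a bound state or a half-bound state. In particular, it has no negative eigenvalue, and it annihilates no $v\ne0$ with $\langle z^\alpha\rangle^{-1}v\in L^2$.

**Theorem 1.** *Under these assumptions, with $n_\alpha\ge1$ and $n^\alpha\ge3$, the maps $P:\mathcal X_\pm\to\mathcal Y_\pm$ between the Hilbert spaces of §1.3 are Fredholm.*

### 1.2. Earlier work

For $n_\alpha\geq 2$, Theorem 1 and Theorem 2 below are due to Ma [Ma], who also introduced the spaces. That work builds on Vasy's three-body propagation theory [V1] and his second microlocalization at zero energy [V3]. It constructs a new pseudodifferential algebra and propagates regularity through eight families of radial sets. It then treats two further boundary faces by indicial operators, using the results of [V3].

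From [Ma] we take only the definition of the spaces. Several other ideas are borrowed.

- Separating the free resolvent from the two-body pieces is Faddeev's scheme; see [GM].
- Our calculus is Hörmander's [Hö], localized in the manner of Dencker [De] and Hintz [Hi]. Sobolev spaces attached to weights appear in [BC].
- Global logarithmic escape functions are used in [FS].
- The function $M$ in §3 is modelled on Yafaev's convex functions [Y].
- Commutators are combined with Hardy-type inequalities at low energy in [VW]. Our small parameter plays the role of the large constants in the commutant of [V3].

### 1.3. Statement of the main estimate

Write $H^{m,\mathsf r,\mathsf l,\mathsf v,\mathsf b,s}$ for the space $H_{\mathrm{d3sc,3co,res}}^{m,\mathsf r,\mathsf l,\mathsf v,\mathsf b,s}$ of [Ma, §5.6], which is described in §2.4 below. Let $m_+,s_+\in\mathbb R$ be arbitrary, let $\mathsf r_+,\mathsf l_+,\mathsf b_+$ be the explicit orders (3.1), and put
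$$(m_-,\mathsf r_-,\mathsf l_-,\mathsf b_-,s_-)=(2-m_+,\,-1-\mathsf r_+,\,-\mathsf l_+,\,-2-\mathsf b_+,\,2-s_+).$$
For either sign, omitted from the orders, set
$$\mathcal Y_\pm=H^{m-2,\mathsf r+1,\mathsf l,\mathsf r+\mathsf l+1,\mathsf b+2,s-2},\qquad \mathcal X_\pm=\{u\in H^{m,\mathsf r,\mathsf l,\mathsf r+\mathsf l,\mathsf b,s}:Pu\in\mathcal Y_\pm\}.$$
The space $\mathcal X_\pm$ carries the graph norm.

**Theorem 2.** *Under the assumptions of Theorem 1, for all $m',s'\in\mathbb R$ and $\delta>0$ there is $C$ such that every $u\in\mathcal X_\pm$ satisfies*
$$\|u\|_{H^{m,\mathsf r,\mathsf l,\mathsf r+\mathsf l,\mathsf b,s}}\le C\big(\|Pu\|_{\mathcal Y_\pm}+\|u\|_{H^{m',\mathsf r-\delta,\mathsf l-\delta,\mathsf r+\mathsf l-\delta,\mathsf b-\delta,s'}}\big).$$

### 1.4. Summary of the method

A dilation preserves the hypotheses and the scale of spaces, the orders being composed with the induced map. We may therefore assume $\lambda=1/\hbar$, with $\hbar$ as small as we like. Multiplying by $\hbar^2$ and renaming the potentials, we get
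$$P=P_0+\sum V^\alpha,\qquad P_0=\hbar^2\Delta-1 .$$
From now on $\zeta$ is the semiclassical momentum. The choice of $\hbar$ will not depend on the size of the potentials.

In §2 we describe the spaces by phase space weights. In §3 we construct the orders and the escape function, and in §4 we estimate $P_0$ with no error term. The potentials are handled in §5, and §6 concludes.

The theorem of [Ma] asserts that suitable explicit orders exist. Our formulas for them differ from those of [Ma, §7], but they obey the same threshold inequalities. We do not reprove the individual propagation estimates of [Ma], and we do not address invertibility.

## 2. Microlocal preliminaries

Throughout §§2–4, the constants in $\lesssim$ and $\approx$ are independent of $\hbar$.

### 2.1. The phase space

For a given $\alpha$, write $(x,y)=(z_\alpha,z^\alpha)$, with dual variables $(\xi,\eta)$. Set
$$T=\langle z\rangle,\qquad R=\langle y\rangle,\qquad x_{\rm cf}=\frac RT+\frac1R,\qquad x_{\rm dff}=\frac{R}{Tx_{\rm cf}},$$
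$$\Xi=(\langle\xi\rangle^2+x_{\rm dff}^2|\eta|^2)^{1/2},\qquad \Upsilon=(|\eta|^2+x_{\rm cf}^2\langle\xi\rangle^2)^{1/2},\qquad \rho=\Upsilon/\langle\zeta\rangle .$$
We attach an index $\alpha$ when the plane has to be named. Otherwise $\alpha$ labels the plane nearest to $z$, and then $R_{\alpha'}\approx T$ for all other $\alpha'$. Where two planes compete, the resulting quantities are comparable, and we use smooth representatives.

The phase space of [Ma, §§4.1, 4.3] is obtained from $\overline{\mathbb R^n}\times\overline{\mathbb R^n}$ by four blow-ups for each $\alpha$. One first blows up the sphere at infinity $\mathcal C_\alpha$ of $X_\alpha$, and then the resulting spatial corner. One then blows up $\{x_{\rm cf}=0,\ \eta/\langle\zeta\rangle=0\}$ and $\{x_{\rm dff}=0,\ \langle\xi\rangle/\langle\zeta\rangle=0\}$. The boundary defining functions are therefore
$$\rho_\infty=\frac1\Xi,\quad \rho_{\rm dmf}=\frac1{Rx_{\rm cf}},\quad \rho_{\rm d3sccf}=\frac{x_{\rm cf}}\rho,\quad \rho_{\rm rf}=\frac\Xi{\langle\zeta\rangle},\quad \rho_{\rm dff}=\frac{x_{\rm dff}}{\rho_{\rm rf}},\quad \rho_{\rm 3cocf}=\rho .$$
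We call the first four faces *symbolic*. A smooth function on this space is *admissible* if it restricts to the same function of $(x/|x|,\xi)$ on the last two faces.

The vector fields $T\partial_x$, $\Xi\partial_\xi$, $R\partial_y$, $\Upsilon\partial_\eta$ are smooth and tangent to every face. With $K_1=T\Xi$ and $K_2=R\Upsilon$, the formulas above give
$$\langle\zeta\rangle\lesssim K_2\lesssim K_1,\qquad \rho\gtrsim x_{\rm cf},\qquad \rho_\infty\rho_{\rm dmf}\rho_{\rm d3sccf}\rho_{\rm rf}=K_2^{-1},\qquad \rho_{\rm dff}\,\rho\lesssim K_2T^{-1/2}.\tag{2.1}$$

### 2.2. Symbols and weights

We use the metric
$$g=K_1^{1/4}\Big(\frac{dx^2}{T^2}+\frac{d\xi^2}{\Xi^2}\Big)+K_2^{1/4}\Big(\frac{dy^2}{R^2}+\frac{d\eta^2}{\Upsilon^2}\Big).$$
Thus $a\in S(w)$ means that $a=O(w)$, that each application of $T\partial_x$ or $\Xi\partial_\xi$ costs at most $K_1^{1/8}$, and that each application of $R\partial_y$ or $\Upsilon\partial_\eta$ costs at most $K_2^{1/8}$.

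A *box* is a set $\{|x-x_0|\le c_0T(z_0),\ |y-y_0|\le c_0R(z_0)\}$, with $c_0$ small and fixed. On a box we freeze $T$ and $R$. This extends $g$ to a metric on $\mathbb R^{2n}$ which is independent of $z$. Functions are extended using the nearest point projection onto the box.

A *weight* is a function $w>0$ with $w\in S(w)$ which is $g$-continuous and temperate, in the sense of [Hö, §18.5], uniformly over all boxes. Sums, products and real powers of weights are weights.

**Lemma 2.1.** *Uniformly over boxes, $g$ is slowly varying and temperate, with Planck function $\approx K_2^{-3/4}$. The following are weights, where $\mathsf f\ge0$ in the expressions containing a logarithm:*

1. *$\rho_H^{\mathsf f}$ for a symbolic face $H$, and $1+\mathsf f\log(2+R\rho)$, for smooth $\mathsf f$;*
2. *$x_{\rm dff}^{\mathsf f}$, $x_{\rm cf}^{\mathsf f}$, $T^{\mathsf f}$ and $1+\mathsf f\log2T$, for admissible $\mathsf f$.*

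*Proof.* Slow variation follows from the tangency of the four vector fields. The Planck function is read off from (2.1).

Let $\mathsf f$ be admissible. By (2.1), the difference between $\mathsf f$ and its boundary value is $O(\min(1,K_2T^{-1/2}))$. The same bound holds for its derivatives by $R\partial_y$ and $\Upsilon\partial_\eta$. We also have
$$\min(1,AT^{-1/2})\log2T\lesssim\log(2+A),\qquad A>0.\tag{2.2}$$
Now consider a derivative of positive order of $\log w$ when $w$ is a power, or of $w$ itself otherwise. It is $O(\log 2K_2)$ if only $R\partial_y$ and $\Upsilon\partial_\eta$ are used, and $O(\log2K_1)$ in general. This gives $w\in S(w)$ and $g$-continuity.

For temperance, take two points over a box at $g^\sigma$-distance $d$, measured at the first point. Then
$$|\Delta x|/T+|\Delta\xi|/\Xi\lesssim dK_1^{-7/8},\qquad |\Delta y|/R+|\Delta\eta|/\Upsilon\lesssim dK_2^{-7/8}.$$
If $d\ll K_2^{3/4}$, the points are $g$-close and there is nothing to prove.

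Otherwise $K_2$ is bounded by a power of $1+d$ at both points. This handles the functions in (1), as well as $\Xi$ and $K_2$, since all of them lie between fixed powers of $K_2$. Hence $g$ is temperate. For admissible $\mathsf f$ we obtain $|\Delta\mathsf f|\lesssim\min(1,(1+d)^CT^{-1/2})$, and (2.2) handles (2). ∎

### 2.3. Operators

Write kernels in the variables $Z=(z+z')/2$ and $t=z-z'$. Let $\psi_0$ be a radial cutoff with values in $[0,1]$, equal to $1$ on the ball of radius $3$; we use the same letter in every dimension. For a small $c>0$, put
$$\Theta(Z,t)=\psi_0\big(t/cT(Z)\big)\prod_\alpha\psi_0\big(t^\alpha/cR_\alpha(Z)\big).$$
Let $k_a$ be the kernel of the semiclassical Weyl quantization $a^W$. Define $\operatorname{Op}(a)$ to be the operator with kernel $\Theta k_a$. It is symmetric when $a$ is real.

Let $\Psi(w)$ consist of the operators $a^W$, with $a$ bounded in $S(w)$, whose kernels are supported where $|t|\le CcT$ and $|t^\alpha|\le CcR_\alpha$ for all $\alpha$. We only ever apply the composition formula to a bounded number of factors. So $C$ stays bounded, and we fix $c$ such that each of these sets, over a given $Z$, fits well inside a box.

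**Lemma 2.2.** *Let $a\in S(w)$.*

1. *$\operatorname{Op}(a)=\tilde a^W$, where $\tilde a-a\in\hbar^jS(wK_2^{-j})$ for all $j$.*
2. *$\Psi(w)\Psi(w')\subset\Psi(ww')$. The symbol of a product has the usual Moyal expansion, with remainder in $\hbar^jS(ww')$ after $j$ terms.*
3. *Elements of $\Psi(1)$ are bounded on $L^2$, with norm controlled by finitely many seminorms.*
4. *With $\dot a=\zeta\cdot\partial_za$, we have $\frac i\hbar[P_0,\operatorname{Op}(a)]-2\operatorname{Op}(\dot a)\in\hbar^3\Psi(w\rho/R)$.*

*Proof.* On a box,
$$\tilde a(z,\zeta)=\int a\big(z,\zeta+\hbar(\xi'/T,\eta'/R)\big)\hat\Theta_z(\zeta')\,d\zeta' .$$
The functions $\hat\Theta_z$, and their derivatives by $T\partial_x$ and $R\partial_y$, are bounded in $\mathcal S$. Each $\hat\Theta_z$ has integral $1$ and vanishing higher moments. Taylor's formula and temperance give (1).

For a temperate metric, the composition formula and $L^2$ boundedness are [Hö, Theorems 18.5.4 and 18.6.3]. The bounds depend only on the structure constants and finitely many seminorms; see also [Dg]. By the support condition, the symbol of a product near a point depends only on the factors over one box. This gives (2). A boundedly overlapping cover by boxes gives (3).

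On kernels, $\frac i\hbar[P_0,\cdot]$ acts as $-2i\hbar\,\partial_Z\cdot\partial_t$. The difference in (4) therefore has kernel
$$2\partial_Z\Theta\cdot k_{\zeta a}-2i\hbar\,\partial_t\Theta\cdot k_{\partial_za}-2i\hbar(\partial_Z\cdot\partial_t\Theta)k_a .$$
Derivatives of $\Theta$ are $O(1/T)$ in the $x$ directions and $O(1/R)$ in the $y$ directions. By (2.1), each term thus has weight at most $wK_2\rho/R$. These derivatives vanish near $t=0$, so the proof of (1) gains any power of $\hbar/K_2$. ∎

### 2.4. Sobolev spaces

Let $H(w)$ be the completion of $C_c^\infty$ in the norm $\|u\|_w=\|\operatorname{Op}(w)u\|_{L^2}$. We use this for only finitely many weights, and we take $\hbar$ small enough for all of them.

**Lemma 2.3.**

1. *$H(w)$ is a space of distributions, with dual $H(1/w)$. Operators in $\Psi(w')$ map $H(w)$ to $H(w/w')$ with uniform bounds.*
2. *If $a\in S(w')$ and $|a|\gtrsim w'$, then any $\Lambda\in\operatorname{Op}(a)+\hbar\Psi(w')$ is an isomorphism $H(w)\to H(w/w')$.*
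3. *If $f_i\in S(w)$ are real and $\sum|f_i|\gtrsim w$ for $|\zeta|$ near $1$, then*
$$\|u\|_w\lesssim\sum\|\operatorname{Op}(f_i)u\|+\|P_0u\|_{w\langle\zeta\rangle^{-2}}.$$

*Proof.* Put $W=\operatorname{Op}(w)$ and $W'=\operatorname{Op}(1/w)$. Both $I-WW'$ and $I-W'W$ have norm $O(\hbar)$ on $L^2$. For $u\in C_c^\infty$,
$$W'\sum_{j<J}(I-WW')^jWu=u-(I-W'W)^Ju .$$
Letting $J\to\infty$ gives $u=W'(WW')^{-1}Wu$. Thus $H(w)\subset\mathcal D'$, and $\|Au\|\lesssim\|u\|_w$ for $A\in\Psi(w)$, because $AW'\in\Psi(1)$. This gives the mapping property.

The isometry $W:H(w)\to L^2$ is onto, since its range contains $WW'C_c^\infty$. The identity $\langle u,f\rangle=\langle(WW')^{-1}Wu,W'f\rangle$ then gives the duality.

For (2), the operator $\operatorname{Op}(1/a)$ inverts $\Lambda$ on both sides modulo $\hbar\Psi(1)$.

For (3), write $w=\sum a_if_i+a_0(|\zeta|^2-1)$ with $a_i\in S(1)$ and $a_0\in S(w\langle\zeta\rangle^{-2})$. Quantize, and absorb the error $O(\hbar)\|u\|_w$. ∎

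Applying (2) to differential operators shows that $H(T^j\langle\zeta\rangle^\ell)$, for even $\ell$, is the usual weighted Sobolev space. Hence $\mathcal S\subset H(w)\subset\mathcal S'$, and operators with Schwartz kernel are compact on $H(w)$. For $\gamma>0$, an element of $\Psi(w(T\langle\zeta\rangle)^{-\gamma})$ is compact from $H(w)$ to $L^2$, since it is a norm limit of operators with $C_c^\infty$ kernels.

**Proposition 2.1.** *Let $\mathsf r,\mathsf v$ be smooth and $\mathsf l,\mathsf b$ admissible. For small $\hbar$,*
$$H^{m,\mathsf r,\mathsf l,\mathsf v,\mathsf b,s}=H(w),\qquad w=\rho_\infty^{-m}\rho_{\rm dmf}^{-\mathsf r}\rho_{\rm dff}^{-\mathsf l}\rho_{\rm d3sccf}^{-\mathsf v}\rho_{\rm 3cocf}^{-\mathsf b}\rho_{\rm rf}^{-s},$$
*with equivalent norms.*

*Proof.* The definition in [Ma, §5.6] starts from $L^2$ and uses three operations a finite number of times. Two of them are taking duals and multiplying by constant powers of the spatial defining functions. By Lemma 2.3, these change the weight in the expected way.

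The third operation takes spaces already constructed, with weights $w'\lesssim w$ and $w/w''$, and forms
$$\{u\in H(w'):\Lambda u\in H(w/w'')\}.\tag{2.3}$$
Here $\Lambda$ is a freely chosen quantization of an elliptic symbol $a$ of weight $w''$. In the last step $a=x_{\rm dff}^{-\mathsf l}x_{\rm cf}^{-\mathsf b}$; in the earlier steps $w''=w$. We take $a$ to be a product of powers of defining functions, as in Lemma 2.1. We quantize it semiclassically in the charts of [Ma], cutting the kernel off near the diagonal.

These charts keep $x$ and replace $y$ by one of
$$y,\qquad (\log|y|,\,y/|y|),\qquad (\log(|y|^2/|x|),\,y/|y|),\qquad y|y|/|x| .$$
Rescale a box by $X=x/T$ and $Y=y/R$, so that the dual variables are $\tilde\xi=T\xi$ and $\tilde\eta=R\eta$. After an affine normalization, each chart becomes a uniformly smooth diffeomorphism $(X,Y)\mapsto(X,F(X,Y))$.

Kuranishi's substitution in the oscillatory integral therefore has the triangular form
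$$(\tilde\xi,\tilde\eta)\mapsto(\tilde\xi+J_1\tilde\eta,\,J_2\tilde\eta),$$
with $J_1$ and $J_2^{\pm1}$ uniformly smooth in both base points. Since $|\tilde\eta|\le K_2\lesssim K_1$, it preserves $K_1$ and $K_2$ up to constants. Derivatives falling on $J_i$ produce terms $\tilde\eta\,\partial_{\tilde\xi}$ and $\tilde\eta\,\partial_{\tilde\eta}$, which cost at most $K_2^{1/8}$. So the symbol estimates are preserved. Reducing the amplitude to a Weyl symbol [Hö, §18.4] gives $\Lambda\in\operatorname{Op}(a)+\hbar\Psi(w'')$.

By Lemma 2.3(2), $\Lambda$ is injective on $H(w')$ and maps $H(w)$ isomorphically onto $H(w/w'')$. Hence (2.3) equals $H(w)$. ∎

## 3. Specification of the variable orders

### 3.1. Explicit construction

Fix an odd function $\phi\in C^\infty(\mathbb R)$ with $\phi'>0$ on $(-1,1)$ and $\phi=1$ on $[1,\infty)$. Put $\phi_1(k)=\phi(10k)$. Fix a partition of unity $\chi_\alpha\in C^\infty(\overline{\mathbb R^n})$ with $\chi_\alpha\geq0$ and $\chi_\alpha=1$ near $\mathcal C_\alpha$.

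Let $\tau=z\cdot\zeta/T$. For each $\alpha$, define
$$M=\frac{|y|^2}T,\qquad B=y\cdot\eta-\frac{M\tau}2,\qquad L^2=|y|^2|\eta|^2-(y\cdot\eta)^2,$$
$$N=(4+B^2+L^2+M^2)^{1/2},\qquad k=B/N .$$
For bounded $\zeta$, the quotients $B/(R\rho)$ and $N/(R\rho)$ are smooth on the phase space over $\operatorname{supp}\chi_\alpha$, and $N\approx R\rho$. Put
$$\tilde\tau=\sum_\alpha\chi_\alpha\,\psi_0(\xi)\,\psi_0(x_{\rm dff}\eta)\,\tau,\qquad \kappa=\psi_0(\zeta)\sum_\alpha\chi_\alpha\phi_1(k_\alpha).$$
Then $\kappa$ is smooth, and $\tilde\tau=\tau$ for $|\zeta|\le3$.

The function $\tilde\tau$ is admissible. Indeed, $\xi$ and $x_{\rm dff}\eta$ are smooth away from $\rho_\infty=0$, and $x_{\rm dff}\eta$ vanishes on both non-symbolic faces. Moreover $\tau=x\cdot\xi/T+x_{\rm cf}(y/R)\cdot x_{\rm dff}\eta$.

Let $\beta>0$ be arbitrary. With $\tau_0\in(0,1)$ and $\epsilon\in(0,\frac12)$ chosen in Lemma 3.1, our orders are
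$$\mathsf l_+=-\beta\phi(\tilde\tau/\tau_0),\qquad \mathsf r_+=\mathsf l_+-\tfrac12-\epsilon\kappa,\qquad \mathsf b_+=2\mathsf l_+-1 .\tag{3.1}$$
We drop the plus sign until §6. Let $w_X$ and $w_Y$ be the weights of the two Sobolev spaces in §1.3, and let $G=(w_Xw_Y)^{1/2}$. Substituting the defining functions gives
$$w_X\approx\rho_\infty^{-m}\rho_{\rm rf}^{\mathsf l-s}\,T^{\mathsf l}R^{-1}(R\rho)^{1/2-\epsilon\kappa},\qquad w_Y\approx w_X\langle\zeta\rangle^{-2}R/\rho .\tag{3.2}$$
In particular, $G\approx e^{-\Phi}$ for $|\zeta|\le3$, where
$$\Phi=\beta\phi(\tau/\tau_0)\log2T+\epsilon\sum_\alpha\chi_\alpha\phi_1(k_\alpha)\log N_\alpha .$$

### 3.2. The escape function

The growth of $\Phi$ along straight lines is measured by the weights
$$\omega=\frac{1+\phi'(\tilde\tau/\tau_0)\log2T}T,\qquad \omega_\alpha=\frac{1+\psi_0(\zeta)\chi_\alpha\phi_1'(k_\alpha)\log(2+R\rho)}{R_\alpha\rho_\alpha},\qquad \omega_0=\omega+\sum_\alpha\omega_\alpha\frac{R_\alpha^2}{T^2}.$$
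Put $\vartheta=y/T$.

**Lemma 3.1.** *There are $\tau_0\in(0,1)$ and a shell $\Omega$ around $\{|\zeta|=1\}$ such that, for every $\beta>0$ and all sufficiently small $\epsilon>0$,*
$$\dot\Phi=E_0+\sum_\alpha E_\alpha\,|\eta^\alpha-\tau\vartheta^\alpha/2|^2\qquad\text{on }\Omega,$$
*where $E_i\in S(\omega_i)$ and $E_i\approx\omega_i$ for $i\in\{0\}\cup\mathcal A$.*

*Proof.* Let $\nu=(|\zeta|^2-\tau^2)^{1/2}$. Direct differentiation gives
$$\dot T=\tau,\qquad \dot\tau=\nu^2/T,\qquad \dot M=2B/T,\qquad (L^2)^{\displaystyle\cdot}=0,$$
$$\dot B=|\eta-\tau\vartheta/2|^2+\tfrac14|\vartheta|^2(\tau^2-2\nu^2),\qquad \dot N=k(\dot B+2|\vartheta|^2).\tag{3.3}$$

We first choose the constants. Since $|\eta-\tau\vartheta|\le\nu$, we have $B=M\tau/2+O(|y|\nu)$ and $L\le|y|\nu$. On $\operatorname{supp}d\chi_\alpha$, for large $T$, we have $M_\alpha\approx N_\alpha\approx T$, and so
$$k_\alpha=\tau(4+\tau^2)^{-1/2}+O(\nu+T^{-1}).$$
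We can thus fix $\nu_0<1/10$ and $\Omega=\{\,||\zeta|^2-1|<\nu_0^2/4\,\}$ such that
$$\phi_1(k_\alpha)=\operatorname{sgn}\tau\quad\text{on }\Omega\cap\operatorname{supp}d\chi_\alpha,\ \text{ if }\nu\le\nu_0\text{ and }T\text{ is large}.\tag{3.4}$$
Take $\tau_0^2=1-\nu_0^2/2$. On $\Omega$ we then have $\nu\geq\nu_0/2$ wherever $\phi'(\tau/\tau_0)\neq0$. We also have
$$\omega\approx T^{-1}\log2T\quad\text{where }\nu\ge\nu_0.\tag{3.5}$$

There are three contributions to $\dot\Phi$. The first is
$$\frac\beta T\Big(\tau_0^{-1}\phi'(\tau/\tau_0)\,\nu^2\log2T+\tau\phi(\tau/\tau_0)\Big)\approx\beta\omega .$$

The second is $\epsilon\sum\dot\chi_\alpha\phi_1(k_\alpha)\log N_\alpha$, and we claim it is $O(\epsilon\omega)$. This is clear for bounded $T$, and it follows from (3.5) when $\nu\ge\nu_0$. In the remaining case, (3.4) and $\sum\dot\chi_\alpha=0$ turn the sum into $\pm\sum\dot\chi_\alpha\log(N_\alpha/T)=O(1/T)$.

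The third is $\epsilon\sum\chi_\alpha(\phi_1(k_\alpha)\log N_\alpha)^{\displaystyle\cdot}$. By (3.3),
$$(\phi_1(k)\log N)^{\displaystyle\cdot}=c\,|\eta-\tau\vartheta/2|^2+\frac{|\vartheta|^2}N\Big(\Gamma\,\phi_1'(k)\log N+O(1)\Big),$$
where
$$c=\frac{(1-k^2)\phi_1'(k)\log N+k\phi_1(k)}N\approx\frac{1+\phi_1'(k)\log N}N,\qquad \Gamma=\frac{(1-k^2)(\tau^2-2\nu^2)}4-2k^2 .$$
Note that $|\vartheta|^2/N\le1/T$, because $N\ge M$. If $\nu\le\nu_0$, then $\Gamma\ge1/5$ on $\operatorname{supp}\phi_1'(k)$, where $|k|\le1/10$. If $\nu\ge\nu_0$, the term containing $\Gamma$ is $O(\omega)$ by (3.5).

Set $E_\alpha=\epsilon(\chi_\alpha c_\alpha+1/T)\approx\omega_\alpha$, and let $E_0$ be what remains. We have shown that
$$E_0\ge(C^{-1}\beta-C\epsilon)\,\omega+\frac\epsilon5\sum_\alpha\chi_\alpha|\vartheta^\alpha|^2\,\frac{\phi_1'(k_\alpha)\log N_\alpha}{N_\alpha}.$$
For small $\epsilon$, this and the corresponding upper bound give $E_0\approx\omega_0$.

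The symbol estimates hold term by term, by Lemma 2.1. For the second contribution, note that all its derivatives are $O(T^{-1}\log2T)$ and that $K_2\gtrsim T$ on its support. ∎

## 4. Global estimate for the free operator

**Proposition 4.1.** *For small $\hbar$ and all $u\in C_c^\infty$, we have $\|u\|_{w_X}\lesssim\hbar^{-3}\|P_0u\|_{w_Y}$.*

*Proof.* Choose a real function $\psi(\zeta)\in C_c^\infty(\Omega)$ equal to $1$ near $|\zeta|=1$. For $i\in\{0\}\cup\mathcal A$, put
$$w_i=G\omega_i^{1/2},\qquad f_i=\psi e^{-\Phi}E_i^{1/2}\in S(w_i),\qquad w_*=w_0+\sum_\alpha w_\alpha\Upsilon_\alpha .$$
By (3.2), $w_X\lesssim w_*\lesssim\langle\zeta\rangle^2w_Y$.

Whenever an index $\alpha$ is present, $\partial_j$ denotes $\partial/\partial y_j^\alpha$ and $D_j=-i\hbar\partial_j$. Define
$$\|u\|_*=\|u\|_{w_0}+\sum_{\alpha,j}\|D_ju\|_{w_\alpha},\qquad \mathcal N=\|u\|_*+\hbar\|u\|_{w_*}.$$
The aim is to bound $\mathcal N$. All errors must be $O(\hbar\mathcal N^2)$, and Step 1 makes this possible.

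*Step 1: derivatives of $f_\alpha$.* We claim that
$$\partial_jf_\alpha=\sum_i a_i\eta_i^\alpha+a_0,\qquad a_i\in S(w_\alpha),\quad a_0\in S(w_0).\tag{4.1}$$
Away from $\mathcal C_\alpha$ this is immediate, since there $w_\alpha\lesssim w_0$.

Near $\mathcal C_\alpha$, the function $\log(e^{-\Phi}E_\alpha^{1/2})$ depends only on $B,M,T,\tau,L^2$. Its partial derivatives in these five variables lie in $S(1)$, $S(1)$, $S(1)$, $S(T)$, $S(N^{-1})$, respectively. On the other hand,
$$\partial_yT=\vartheta,\qquad \partial_y\tau=\frac{\eta-\tau\vartheta}T,\qquad \partial_yM=(2-|\vartheta|^2)\vartheta,$$
$$\partial_yB=\eta-\tfrac12(\tau\partial_yM+M\partial_y\tau),\qquad \partial_yL^2=2|\eta|^2y-2(y\cdot\eta)\eta .$$
So $\partial_jf_\alpha$ is a combination of the components of $\eta$ and $\vartheta$, with coefficients in $S(w_\alpha)$. Since $w_\alpha R_\alpha/T\le w_0$, the claim follows. Quantizing (4.1) and its product with $2f_\alpha$ gives
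$$\|\operatorname{Op}(\partial_jf_\alpha)u\|+\|\operatorname{Op}(\partial_j(f_\alpha^2))u\|_{1/w_\alpha}\lesssim\mathcal N .\tag{4.2}$$

*Step 2: Hardy's inequality.* Since $n^\alpha\ge3$, Hardy's inequality in $y^\alpha$ and (4.2) yield
$$\hbar\|R_\alpha^{-1}\operatorname{Op}(f_\alpha)u\|\lesssim\sum_j\|D_j\operatorname{Op}(f_\alpha)u\|\lesssim\|u\|_*+\hbar\mathcal N .$$
Near $|\zeta|=1$ we have
$$w_*\approx|f_0|+\sum_\alpha|f_\alpha|\big(|\eta^\alpha|+R_\alpha^{-1}\big).$$
Apply Lemma 2.3(3) to the symbols $f_0$, $f_\alpha\eta_j^\alpha$ and $f_\alpha/R_\alpha$, and multiply by $\hbar$. After absorbing the term $\hbar\mathcal N$, we get
$$\mathcal N\lesssim\|u\|_*+\|P_0u\|_{w_Y}.\tag{4.3}$$

*Step 3: positivity.* Put $v_{\alpha j}=f_\alpha\tau\vartheta_j^\alpha/2\in S(w_0)$. By Lemma 3.1,
$$q:=\psi^2e^{-2\Phi}\dot\Phi=f_0^2+\sum_{\alpha,j}(f_\alpha\eta_j^\alpha-v_{\alpha j})^2 .$$
The Moyal expansion with a linear factor terminates. Hence, modulo $\hbar^3\Psi(w_*^2)$,
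$$\operatorname{Op}(f_\alpha^2\eta_j^2)\equiv D_j\operatorname{Op}(f_\alpha^2)D_j-\frac{i\hbar}4\big[D_j,\operatorname{Op}(\partial_j(f_\alpha^2))\big],$$
$$2\operatorname{Op}(f_\alpha v_{\alpha j}\eta_j)\equiv D_j\operatorname{Op}(f_\alpha v_{\alpha j})+\operatorname{Op}(f_\alpha v_{\alpha j})D_j .$$
When paired with $u$, the remainders contribute $O(\hbar\mathcal N^2)$. So does the commutator term, by (4.2). Replacing quantized products by products of quantizations costs $O(\hbar\|u\|_*^2)$. Therefore
$$\langle\operatorname{Op}(q)u,u\rangle=\|\operatorname{Op}(f_0)u\|^2+\sum_{\alpha,j}\|\operatorname{Op}(f_\alpha)D_ju-\operatorname{Op}(v_{\alpha j})u\|^2+O(\hbar\mathcal N^2).$$

Now apply Lemma 2.3(3) to $u$ with weight $w_0$, and then to $D_ju$ with weight $w_\alpha$. Here we use that $D_j$ commutes with $P_0$ and that $\|\operatorname{Op}(v_{\alpha j})u\|\lesssim\|u\|_{w_0}$. It follows that the squares above, together with $\|P_0u\|_{w_Y}^2$, control $\|u\|_*^2$. By (4.3), for small $\hbar$,
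$$\mathcal N^2\lesssim|\langle\operatorname{Op}(q)u,u\rangle|+\|P_0u\|_{w_Y}^2 .\tag{4.4}$$

*Step 4: the commutator.* Let $A=\operatorname{Op}(\psi^2e^{-2\Phi})\in\Psi(w_Xw_Y)$. By Lemma 2.2(4),
$$\tfrac i\hbar[P_0,A]+4\operatorname{Op}(q)\in\hbar^3\Psi(w_X^2).$$
Since $\hbar\|u\|_{w_X}\lesssim\mathcal N$, we obtain
$$|\langle\operatorname{Op}(q)u,u\rangle|\lesssim\hbar^{-1}\|P_0u\|_{w_Y}\|u\|_{w_X}+\hbar^3\|u\|_{w_X}^2\lesssim\hbar^{-2}\|P_0u\|_{w_Y}\mathcal N+\hbar\mathcal N^2 .$$
With (4.4), this gives $\mathcal N\lesssim\hbar^{-2}\|P_0u\|_{w_Y}$, and the proposition follows. ∎

## 5. Decay estimate at the front face

From now on $\hbar$ is fixed, and constants may depend on it.

Call a bounded operator $F$, from $H(w_X)$ to a Hilbert space, *controlled* if the following holds. For every $\varepsilon>0$ there are a constant $C$ and a compact operator $\mathcal K$, defined on $H(w_X)$, such that
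$$\|Fu\|\le\varepsilon\|u\|_{w_X}+C\|Pu\|_{w_Y}+\|\mathcal Ku\|,\qquad u\in C_c^\infty .$$
Sums and norm limits of controlled operators are controlled.

**Proposition 5.1.** *Each $V^\alpha:H(w_X)\to H(w_Y)$ is controlled.*

For the rest of this section, fix $\alpha$ and write $h=\hbar^2\Delta_y+V^\alpha$. Fix also an even integer $\ell\ge|m|+|s|+\beta$.

### 5.1. A two-body approximation lemma

Let $\psi_1$ be a cutoff equal to $1$ on the ball of radius $3/2$ and supported in the ball of radius $2$. Put
$$N_0=(4+|y|^2|\eta|^2)^{1/2},\qquad q_0=\psi_1(\eta)\,R^{-1}N_0^{1/2-\epsilon\phi_1(y\cdot\eta/N_0)}.$$
Let $Q$ be the Weyl quantization of $q_0$ in $y$, with kernel cut off by $\psi_0(t^\alpha/cR)$.

We use the standard two-body uniqueness theorem at a fixed energy $\sigma>0$; see [Me] and [V2, §5.4.8]. It concerns an order $\mathsf r_0$ on $\{|\eta|^2=\sigma\}$ which is non-increasing along the free flow, greater than $-\frac12$ at the incoming radial set, and less than $-\frac12$ at the outgoing one. The theorem states that $h-\sigma$ is then injective on the scattering Sobolev spaces of decay order $\mathsf r_0$.

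**Lemma 5.1.** *Let $\sigma\le1$, $\varphi\in C_c^\infty(\mathbb R^{n^\alpha})$ and $\varepsilon>0$. There are $g_0,g_1,g_2\in C_c^\infty$, with $g_2=0$ if $\sigma\le0$, such that*
$$\varphi=(h-\sigma)g_0+R^{-1}g_1+Qg_2,\qquad \|g_1\|_{H^\ell}+\|g_2\|_{L^2}<\varepsilon .$$

*Proof.* The infimum of $\|g_1\|_{H^\ell}+\|g_2\|_{L^2}$ over all such representations is a seminorm of $\varphi$. Suppose it does not vanish identically. The Hahn–Banach theorem then gives a distribution $v\ne0$ with
$$(h-\sigma)v=0,\qquad R^{-1}v\in H^{-\ell},\qquad\text{and}\quad Qv\in L^2\ \text{ if }\sigma>0 .$$
Elliptic regularity improves the second property to $R^{-1}v\in L^2$.

If $\sigma=0$, this contradicts our hypothesis. If $\sigma<0$, then $h-\sigma$ is elliptic in the scattering calculus, so $v$ is Schwartz. It is then a bound state, which is again excluded.

If $\sigma>0$, then $v$ is microlocally Schwartz away from $\{|\eta|^2=\sigma\}$. Near that set, $Q$ is an elliptic scattering operator of decay order
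$$\mathsf r_0=-\tfrac12-\epsilon\phi_1\big(y\cdot\eta/|y||\eta|\big).$$
The uniqueness theorem gives $v=0$, a contradiction. ∎

### 5.2. Operators of rank one in the interaction variables

Let $l_0=-\beta\phi\big(\psi_0(\xi)\,x\cdot\xi/\tau_0\langle x\rangle\big)$. Let $\mathcal L$ be the space of symbols $a(x,\xi)$ which vanish for large $\xi$ and satisfy
$$|\partial_x^\gamma\partial_\xi^{\gamma'}a|\lesssim\langle x\rangle^{l_0-|\gamma|+(|\gamma|+|\gamma'|)/8}.$$
The operator $a^W$ acts in $x$ alone. Its kernel is Schwartz in any region $|x-x'|\gtrsim\langle x\rangle$. Write $(\cdot,\cdot)_y$ for the inner product in $y$. For a test function $\varphi(y)$, define
$$F_{a,\varphi}u=(a^Wu,\varphi)_y .$$

For bounded $y$ and $\xi$ we have $\mathsf l-l_0=O(\min(1,\langle\eta\rangle/T))$. By (3.2), both $w_X$ and $w_Y$ then agree with $\langle x\rangle^{l_0}$ up to powers of $\langle\eta\rangle$.

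If $\varphi_0$ and $\varphi$ are supported in one small ball, the Weyl symbol of $\varphi_0(y)F_{a,\varphi}$ is $a$ times a function which is compactly supported in $y$ and Schwartz in $\eta$. Modulo a Schwartz kernel, this operator therefore lies in $\Psi(w_X)\cap\Psi(w_Y)$. A partition of unity now gives:

> **(F)** $F_{a,\varphi}$ is bounded from $H(w_X)$ and from $H(w_Y)$ to $L^2_x$. For fixed supports, its norm is controlled by finitely many seminorms of $a$ and $\varphi$. It is compact if $a\in\langle x\rangle^{-\gamma}\mathcal L$ for some $\gamma>0$.

**Lemma 5.2.** *Every $F_{a,\varphi}$ is controlled.*

*Proof.* Apply Lemma 5.1 with $\sigma=1-|\xi_0|^2$, for each $\xi_0$ in a closed ball containing the $\xi$-support of $a$ in its interior. The representation persists for $\xi$ near $\xi_0$, because the change of $\sigma$ can be put into $g_1$. Patch these representations by a finite partition of unity in $\xi$, whose sum $\theta$ equals $1$ near the support of $a$. We obtain
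$$\theta(\xi)\varphi=(h+|\xi|^2-1)g_0(\xi)+R^{-1}g_1(\xi)+Qg_2(\xi),\qquad \|g_1(\xi)\|_{H^\ell}+\|g_2(\xi)\|_{L^2}\le2\varepsilon .$$
Each $g_i(\xi)$ is a finite sum of test functions of $y$ with coefficients in $C_c^\infty$. These coefficients are supported in a ball independent of $\varepsilon$, and we can arrange that $g_2(\xi)=0$ for $|\xi|\ge1$.

Regard the coefficients as Fourier multipliers in $x$, and write $g_i(D)$ for the result. Let $\equiv$ denote equality modulo operators that are compact on $H(w_X)$. Since $(1-\theta(D))a^W$ has a Schwartz kernel in $x$,
$$F_{a,\varphi}u\equiv\big((h+\hbar^2\Delta_x-1)a^Wu,\,g_0(D)\big)_y+\big(a^Wu,\,R^{-1}g_1(D)\big)_y+\big(a^Wu,\,Qg_2(D)\big)_y .\tag{5.1}$$

Consider the first term. The commutator $[\Delta_x,a^W]$ has symbol in $\langle x\rangle^{-7/8}\mathcal L$. The other potentials are symbols of size $O(T^{-2})$ for bounded $y$. So the first term is $\equiv(a^WPu,g_0(D))_y$. By (F), this is at most $C_\varepsilon\|Pu\|_{w_Y}$.

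For the other two terms, let $\chi=\psi_0\big((y,\eta)/\langle x\rangle^{1/4}\big)$. On the support of $a\chi$ we have $\Xi\approx1$ and $R,\Upsilon\lesssim\langle x\rangle^{1/4}$. There also $\mathsf l-l_0$, $M$ and $B-y\cdot\eta$ are $O(T^{-1/2})$. Hence (3.2) gives
$$aR^{-1}\chi\in S(w_X\langle\zeta\rangle^\ell),\qquad a\,\psi_1(\xi)\,q_0\,\chi\in S(w_X).$$
The quantizations of these symbols are bounded operators
$$A_1:H(w_X)\to H^{-\ell}(\mathbb R^n),\qquad A_2:H(w_X)\to L^2,$$
and they do not depend on $\varepsilon$.

Pairing with a test function of $y$ confines $y$ to a compact set and produces rapid decay in $\eta$. After such a pairing, we may remove $\chi$ and all factors of $\Theta$ except $\psi_0(t^\alpha/cR)$, at the cost of a Schwartz kernel. The same holds for $\psi_1(\xi)$, which equals $1$ near $\operatorname{supp}g_2$. The last two terms of (5.1) are therefore
$$\equiv(A_1u,g_1(D))_y+(A_2u,g_2(D))_y .$$
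By Plancherel's theorem in $x$, this has norm at most $C\varepsilon\|u\|_{w_X}$, with $C$ independent of $\varepsilon$. ∎

### 5.3. Proof of Proposition 5.1

Put $w'=w_X\langle\zeta\rangle^{-2}R_\alpha^{-\delta_0}$. Since $R/\rho\lesssim R^2$, formula (3.2) gives $\|V^\alpha u\|_{w_Y}\lesssim\|\operatorname{Op}(w')u\|$. So it suffices to show that $\operatorname{Op}(w')$ is controlled.

As $j\to\infty$, the symbols $w'\psi_0(y/j)\psi_0(\zeta/j)$ converge to $w'$ in $S(w_X)$. We may therefore replace $w'$ by one of them.

Modulo a Schwartz kernel, the resulting operator is the Weyl quantization in $x$ of a function $a(x,\xi;y,y')$. This function is smooth and compactly supported in $(y,y')$, with values in $\mathcal L$. Expand it in a Fourier series in $(y,y')$ on a large cube, and multiply by fixed cutoffs. The operator becomes
$$\sum_{i,i'}\varphi_i(y)\,F_{a_{ii'},\varphi_{i'}} .$$
The coefficients $a_{ii'}$ decay rapidly in $\mathcal L$, while the seminorms of $\varphi_i$ grow polynomially. By (F), the series converges in operator norm. Every term is controlled by Lemma 5.2, and hence so is the sum. ∎

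## 6. Proof of Theorems 1 and 2

Combining Propositions 4.1 and 5.1, with $\varepsilon$ small, we find a compact operator $\mathcal K$ such that
$$\|u\|_{w_X}\le C\|Pu\|_{w_Y}+\|\mathcal Ku\|,\qquad u\in C_c^\infty .\tag{6.1}$$

We next show that $C_c^\infty$ is dense in $\mathcal X_+$. The multiplication operators $\psi_0(z/j)$ are bounded in $\Psi(1)$. The commutators $[P,\psi_0(z/j)]$ are bounded in $\Psi(\langle\zeta\rangle/T)$, which is contained in $\Psi(w_X/w_Y)$ because $\rho\gtrsim R/T$. On test functions, these two families converge to $I$ and $0$, respectively. By uniform boundedness, $\psi_0(z/j)u\to u$ in $\mathcal X_+$ for every $u\in\mathcal X_+$.

Over a compact set we have $w_X/w_Y\approx\langle\zeta\rangle^2$. So on functions supported there, the graph norm is equivalent to the norm of $H(w_X)$, in which test functions are dense. This proves the density, and (6.1) extends to all $u\in\mathcal X_+$.

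It follows that $P:\mathcal X_+\to\mathcal Y_+$ has finite-dimensional kernel and closed range. Choose test functions $\varphi_1,\dots,\varphi_J$ which separate the elements of the kernel. Then
$$\|u\|_{w_X}\le C\Big(\|Pu\|_{w_Y}+\sum_j|\langle u,\varphi_j\rangle|\Big),\qquad u\in\mathcal X_+ .$$
Each space in Ma's scale embeds continuously in $\mathcal D'$, so its norm dominates the last sum. With Proposition 2.1, this proves Theorem 2 for the plus sign.

The functions $\tilde\tau$ and $\kappa$ are odd in $\zeta$. Hence $\mathsf r_-,\mathsf l_-,\mathsf b_-$ are obtained from $\mathsf r_+,\mathsf l_+,\mathsf b_+$ by replacing $\zeta$ with $-\zeta$. Complex conjugation implements this reflection and commutes with $P$. Since $m$ and $s$ were arbitrary, the same conclusions hold for the minus sign.

Finally, by Lemma 2.3(1), the dual of $\mathcal Y_\pm$ is the Sobolev space in which $\mathcal X_\mp$ lies. An element $f$ of this dual which annihilates the range of $P$ satisfies $Pf=0$. It therefore belongs to the kernel of $P$ on $\mathcal X_\mp$, which is finite-dimensional. Both maps are thus Fredholm, which proves Theorem 1. ∎
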